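\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Xf}{X_{\mathrm{free}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{Derandomizing the Trace Method in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given arbitrary matrices $A_0,\ldots,A_n$ and a constant $\eps>0$, we find in deterministic polynomial time signs $x_i$ for which $A_0+\sum_i x_iA_i$ is as small as it is for random signs, up to a factor $1+\eps$, in any even Schatten moment of logarithmic order.
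It follows that every bound on the spectrum of such a matrix that fails with inverse quadratic probability can be achieved deterministically, with an arbitrarily small relative error, regardless of how the bound was proved.
No freeness, commutativity, rank or size assumption is made on the matrices.
The proof combines a deterministic reduction to logarithmically many signs with a deterministic algorithm for contracting tensor networks.
\end{abstract}

\tableofcontents

\section{Introduction}

Matrix concentration inequalities locate the spectrum of random matrices such as
\begin{equation}\label{e:model}
X(x)=A_0+\sum_{i=1}^n x_iA_i,
\end{equation}
where the $A_i$ are $d\times d$ matrices and $x$ is uniform in $\{\pm1\}^n$.
They prove the existence of expanders, sparsifiers and embeddings, and to construct these objects one needs to find a good $x$ deterministically.

For Hermitian $A_i$ and $A_0=0$, let $\sigma^2=\norm{\sum_iA_i^2}$.
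The expected norm of $X$ lies between $\sigma$ and $\sigma\sqrt{\log d}$, up to constants.
Deterministic algorithms are known at both ends of this range: Wigderson and Xiao~\cite{WX08} derandomized the classical upper bounds, and Wang, Lau and Zhou~\cite{WLZ26} derandomized the sharp bounds that hold when the $A_i$ are far from commuting.
Many models are at neither end.
For example, a sum of $N$ independent normalized $k\times k$ Wigner matrices acting on different tensor factors has norm about $2N$ for large $k$, while $\sigma=\sqrt N$ and $\sigma\sqrt{\log d}=N\sqrt{\log k}$.
No formula for the norm is known in general.

Each of the known algorithms follows the proof of one inequality.
This paper asks whether a single deterministic polynomial time algorithm can do as well as random signs on every instance, without any theory of how well random signs do.
We show that it can.

\subsection{Technical Review}

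{\bf Trace Method}:
The standard way to bound $\norm X$ is to bound $\E\Tr|X|^p$ for $p$ of order $\log d$.
If this moment could be computed, the method of conditional expectations would derandomize every such bound.
Direct expansion takes time $n^{\Theta(p)}$, and so does a search through a $p$-wise independent sample space.
The exponential pessimistic estimators of~\cite{WX08} are efficient, but they pay the factor $\sqrt{\log d}$ on every instance.
Small-bias spaces suffice when the expansion has few terms, as for graphs of bounded degree~\cite{MOP20}.

{\bf Free Probability}:
Bandeira, Boedihardjo and van Handel~\cite{BBvH23} and Brailovskaya and van Handel~\cite{BvH24} compare $X$ with the operator $\Xf$ in which the $x_i$ are replaced by free semicircular elements.
The comparison is sharp when $\nu=\norm{\mathrm{Cov}(X)}^{1/2}$ and $\max_{i\ge1}\norm{A_i}$ are at most $\sigma/\mathrm{polylog}(d)$.
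The algorithms of~\cite{WLZ26} use the moments of $\Xf$, which are efficiently computable, as potential functions.
Related potentials have since given algorithms for Kadison--Singer and other discrepancy problems~\cite{EJ26,Kat26}; see also~\cite{JSS26}.
These can be much better than random signs under their own hypotheses, but they do not compete with random signs on general inputs.

{\bf Dimension Reduction}:
For diagonal matrices with Gaussian coefficients, Meka~\cite{Mek15} approximates the expected norm by first reducing to $O(\log d)$ variables with a deterministic Johnson--Lindenstrauss map~\cite{EIO02}.
This uses that the norm is a maximum of polynomially many linear forms, which fails for general matrices.
Iterated dimension reduction is also the basis of pseudorandom generators for scalar sums~\cite{KMN11,GKM15}.

\subsection{Our Results}

Throughout, $n,d\ge2$, logarithms are natural, and $C$ denotes a universal constant that may change between occurrences.
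Input matrices have rational real and imaginary parts, and running times omit a factor polynomial in the input length.

\subsubsection{Norms of Eigenvalues}

\begin{theorem}[Deterministic Trace Method]\label{t:main}
Let $A_0,\ldots,A_n$ be any $d\times d$ matrices, let $p\ge\log(nd)$ be even, and let $\eps\in(0,1)$.
A deterministic algorithm with running time $(2/\eps)^{O(p)}$ finds $x\in\{\pm1\}^n$ such that
\[
\big(\Tr|X(x)|^p\big)^{1/p}\le(1+\eps)\big(\E\Tr|X|^p\big)^{1/p}.
\]
\end{theorem}

The running time is polynomial for constant $\eps$ and $p=O(\log(nd))$.
We know of no earlier polynomial time algorithm with this guarantee, even with a large constant in place of $1+\eps$.

\subsubsection{Full Spectrum}

Let $\sigma_*^2=\sup_{\norm u=\norm v=1}\sum_{i\ge1}|\langle u,A_iv\rangle|^2$.
This parameter bounds the fluctuations of $\norm X$.
The next theorem uses a concentration inequality as a black box.

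\begin{theorem}[Deterministic Spectrum Containment]\label{t:spectrum}
Let $A_0,\ldots,A_n$ be Hermitian.
Suppose we are given $\eps\in(0,1)$, a number $L\ge\E\norm X+\sigma_*\sqrt{\log(nd)}$, and a finite union of closed intervals $S\subseteq\R$ such that
\[
\Pr[\spec(X)\subseteq S]\ge1-(nd)^{-2}.
\]
A deterministic algorithm with running time $(nd)^{\poly(1/\eps)}$ finds $x\in\{\pm1\}^n$ such that
\[
\spec(X(x))\subseteq S+[-\eps L,\eps L].
\]
\end{theorem}

\begin{corollary}[Deterministic Operator Norm]\label{c:norm}
For any matrices $A_0,\ldots,A_n$, a deterministic algorithm with running time $(nd)^{\poly(1/\eps)}$ finds $x\in\{\pm1\}^n$ with
\[
\norm{X(x)}\le(1+\eps)\,\E\norm X+C\sigma_*\sqrt{\log(nd)}.
\]
\end{corollary}

In Section~\ref{s:applications} we deduce signings that respect the interior gaps of $\spec(\Xf)$, and a deterministic Johnson--Lindenstrauss lemma for families of subspaces.

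\subsubsection{Computing Moments}

One ingredient is of independent interest. It removes $p$ from the exponent of $n$.

\begin{theorem}[Deterministic Moment Computation]\label{t:fpt}
For even $p$, the moment $\E\Tr|X|^p$ can be computed deterministically within a factor $1\pm\delta$ in time $p^{O(p)}\poly(n,d,1/\delta)$.
\end{theorem}

Our results have three limitations.
They concern the sign model~\eqref{e:model} and products of such matrices, while \cite{WLZ26} also treats summands with large supports.
Polynomial time requires constant $\eps$, while the error in~\cite{WLZ26} tends to zero in the free regime.
Finally, we do not know how to remove the term $\sigma_*\sqrt{\log(nd)}$ from Corollary~\ref{c:norm}.

\subsection{Proof Overview}

{\bf Merging Variables}:
We substitute $x_i=s_iy_{h(i)}$, for signs $s_i$ and a map $h:[n]\to[m]$.
The result is a model of the same form in fewer variables $y$.
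Random $(h,s)$ preserve the expectation of $f=\Tr|X|^p$ on average.
The difficulty is to recognize a good pair, since we cannot compute this expectation.

{\bf Only High Fourier Levels Matter}:
Interpolate between the original and the merged model with a noise parameter $\rho\in[0,1]$.
The moment is a polynomial in $\rho$ whose $k$-th coefficient comes from the $k$-th Fourier level of $f$.
If the coefficients with $k\ge\gamma p$ are negligible, this polynomial essentially has degree $\gamma p$.
It then cannot grow by more than $(1+O(\gamma\log\frac1\gamma))^p$ between a neighborhood of $0$ and the point $1$.
So the low levels, which we cannot compute, need not be controlled.
The use of an extremal inequality for polynomials here is in the spirit of~\cite{CGTvH24}.

{\bf Local Certificates}:
Cut the product of $p$ matrices into $b$ blocks.
A high-level term survives the average over $y$ only if many of its variables collide under $h$, and then many disjoint pairs of blocks contain many collisions.
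By two decoupling steps, related to~\cite{dlPG99} and to color coding~\cite{AYZ95}, we bound the high levels by products of statistics that involve only two blocks.
These statistics have degree $O(p/b)$.

{\bf Computation}:
For $n=p2^j$ variables, we compute moments of degree $k\le p$ to exponentially small error in time $j^{O(k)}e^{O(p)}$.
We write the moment as a sum of tensor networks and contract them from left to right.
Each contraction uses a four-wise independent sketch, as in~\cite{AMS99,DGGR02}, and is followed by a deterministic form of Maurey's sparsification~\cite{Pis81}.
The certificates are therefore computable when $b\ge\log_2j$, and one merge reduces $j$ to $b^3$.
We repeat until $j$ is constant, and then compute the moment itself.

\section{Technical Tools}

A \emph{pencil} is a function $X(x)=A_0+A(x)$, where $A(x)=\sum_ix_iA_i$.
Its argument is uniform in $\{\pm1\}^n$ unless specified.
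For a possibly random $d\times d$ matrix $M$, write
\[
\norm M_{L^r}=(\E\norm M^r)^{1/r}\quad\text{and}\quad\norm M_r=(\E\Tr|M|^r)^{1/r},
\]
so that $\norm M_{L^r}\le\norm M_r\le d^{1/r}\norm M_{L^r}$.
For a function $F=\sum_S\widehat F(S)x^S$ on the cube, $F^{=k}$ is the part with $|S|=k$.
A function of independent variables has \emph{degree} at most $t$ if it is a sum of functions of at most $t$ variables each.

\subsection{Norms of Pencils}

By symmetry, $\norm{A_0}$ and $\norm{A(x)}_{L^r}$ are at most $\norm X_{L^r}$.
Kahane's inequality~\cite[Theorem 1.3.1]{dlPG99} gives
\begin{equation}\label{e:kahane}
\norm X_{L^{r'}}\le\sqrt{2r'/r}\,\norm X_{L^r}\qquad(2\le r\le r').
\end{equation}
The function $\norm{X(x)}$ is convex and $\sigma_*$-Lipschitz, so Talagrand's inequality~\cite{Tal96} gives, for $r\ge1$,
\begin{equation}\label{e:talagrand}
\Pr\big[\norm X>\E\norm X+C\sigma_*\sqrt r\big]\le e^{-r}
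\quad\text{and}\quad
\norm X_{L^r}\le\E\norm X+C\sigma_*\sqrt r.
\end{equation}

\begin{lemma}[Noisy Inputs]\label{l:noisy}
Let $w\in[-1,1]^n$ be random and let $c\in[0,1]$.
Suppose that, conditioned on $w$ and possibly on further variables, $\xi_1,\ldots,\xi_n\in[-2,2]$ are independent with means $cw_i$.
Then $\norm{X(\xi)}_{L^r}\le\norm{X(w)}_{L^r}+4\norm X_{L^r}$.
\end{lemma}
\begin{proof}
Write $X(\xi)=cX(w)+(1-c)A_0+A(\xi-cw)$.
A centered variable in $[-3,3]$ is a conditional expectation of three times a uniform sign.
By Jensen's inequality, the last term has norm at most $3\norm{A(x)}_{L^r}$.
\end{proof}

\subsection{Inequalities for Polynomials}

\begin{fact}[Interpolation]\label{f:interp}
Let $g$ be a polynomial of total degree at most $k$ with values in a complex normed space.
\begin{enumerate}
\item If $g$ is univariate and $\norm g\le1$ on $[-1,1]$, then $\norm{g(\lambda)}\le(2|\lambda|)^k$ for real $|\lambda|\ge1$.
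\item If $g$ is univariate and $k\ge1$, then each coefficient of $g$, and each value $g(z)$ with $|z|\le1$, is an explicit linear combination of $g(0),g(1/k),\ldots,g(1)$ with total absolute weight at most $(4e)^k$.
\item If $\norm g\le1$ on $[-1,1]^N$, then each coefficient of $g$ has norm at most $(8e)^k$.
\end{enumerate}
\end{fact}
\begin{proof}
The first item is Chebyshev's inequality and the second is Lagrange's formula.
For the third, apply the second to $z\mapsto g((a+za')/2)$ at $z=\mathrm i$, for $a,a'\in[-1,1]^N$.
This bounds $g$ on the polydisc of radius $1/2$, and Cauchy's estimate finishes the proof.
\end{proof}

\begin{fact}[Hypercontractivity {\cite[Theorem 10.21]{OD14}}]\label{f:hyper}
Let $W$ be a Hilbert space valued function of degree at most $t$ in independent variables, all of whose atoms have probability at least $\lambda$.
Then $(\E\norm W^r)^{1/r}\le(r/\lambda)^{t/2}(\E\norm W^2)^{1/2}$ for $r\ge2$.
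\end{fact}

The cited theorem is for real functions. The Hilbert space version follows by Minkowski's inequality in $L^{r/2}$.

\section{Moment Inequalities by Dimension Reduction}

In this section we prove Theorem~\ref{t:main}, assuming two propositions that are proved in Sections~\ref{s:high} and~\ref{s:computation}.

\subsection{Technical Statements}

The full version of Theorem~\ref{t:main} allows products of pencils.

\begin{theorem}[Deterministic Trace Method for Products]\label{t:full}
Let $p\ge\log(nd)$ be even, let $D\ge1$ and $P=Dp$, and let $\eps\in(0,1)$.
Let $X_1,\ldots,X_D$ be pencils with $\norm{X_a}_P\le1$, and let $Y=X_1\cdots X_D$.
A deterministic algorithm with running time $(2^D/\eps)^{O(P)}$ finds $x\in\{\pm1\}^n$ with $\norm{Y(x)}_p\le\norm Y_p+\eps$.
\end{theorem}

A \emph{merge} is a map $w:\{\pm1\}^m\to\{\pm1\}^n$ of the form $w(y)_i=s_iy_{h(i)}$.
We call the elements of $[m]$ \emph{buckets}.
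If $X$ is a pencil, so is $X\circ w$.
Below, $b_0$ is a sufficiently large universal constant.

\begin{proposition}[Suppressing High Levels]\label{p:high}
Let $P\ge\log(nd)$ and $b\ge b_0$ be integers, and suppose that
\[
m:=P2^{b^3}<n\le P2^{2^b}.
\]
Suppose we are given at most $P+1$ \emph{tests}, each the trace of a product of $P$ pencils $X$ with $\norm X_{L^P}\le1$.
A deterministic algorithm with running time $e^{O(P)}$ finds a merge $w$ with $m$ buckets such that every test $f$ satisfies
\[
\sum_{k\ge P/\sqrt b}\big|\E_yf^{=k}(w(y))\big|\le(\Lambda/b)^P,
\]
where $\Lambda$ is the maximum of $1$ and of $\norm{X\circ w}_{L^P}$ over all the given pencils.
\end{proposition}

\begin{proposition}[Computing Moments of Products]\label{p:compute}
Fix a constant integer $q$.
Let $\omega_1,\ldots,\omega_N$ be independent variables with given rational laws, all of whose atoms have probability at least $1/q$.
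Let $B\ge2$ and $1\le t\le N$, and let $F_1,\ldots,F_B$ be explicitly given $d\times d$ matrix functions of degree at most $t$.
Then $\E\Tr F_1\cdots F_B$ can be computed deterministically, with additive error $\delta\prod_u\norm{F_u}_{L^2}$, in time
\[
\poly\big(d,\ 1/\delta,\ (eN/t)^t,\ B^{Bt}\big).
\]
\end{proposition}

Theorem~\ref{t:fpt} is the case $t=1$ and $B=p$,  since $\norm X_{L^2}^p\le\E\Tr|X|^p$.

\subsection{Iterative Merging Algorithm}

We use the tests $f_0=\Tr(Y^*Y)^{p/2}$ and $f_a=\Tr(X_a^*X_a)^{P/2}$ for $a\in[D]$.
The following lemma is proved in the next subsection.

\begin{lemma}[Cost of One Merge]\label{l:merge}
In the setting of Theorem~\ref{t:full}, suppose that $w$ satisfies the conclusion of Proposition~\ref{p:high} for $f_0,\ldots,f_D$. Then
\[
\norm{X_a\circ w}_P\le1+b^{-1/4}
\quad\text{and}\quad
\norm{Y\circ w}_p\le(1+b^{-1/4})^D\big(\norm Y_p+C^Db^{-1/2}\big).
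\]
\end{lemma}

Let $b_*$ be the least power of $16$ that is at least $(C_1^D/\eps)^4$, for a large constant $C_1\ge b_0$.

\begin{framed}
\noindent{\bf Iterative Merging Algorithm}
\begin{enumerate}
\item Let $b$ be the least power of $16$ that is at least $\max\{b_*,P\}$.
\item While $b\ge b_*$:
\begin{enumerate}
\item If there are more than $P2^{b^3}$ variables, find $w$ by Proposition~\ref{p:high}, and replace each $X_a$ by $(X_a\circ w)/(1+b^{-1/4})$.
\item Set $b\gets b/16$.
\end{enumerate}
\item With $\eta=\eps/10$, fix the remaining variables by the method of conditional expectations for $f_0+\frac{\eta^p}D\sum_{a\ge1}f_a$, using Proposition~\ref{p:compute}.
\item Return the image of this sign vector under the merges.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{t:full}]
Each iteration starts with at most $P2^{2^b}$ variables.
This holds at first because $n\le e^P$, and it persists because $b^3\le2^{b/16}$.
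So Proposition~\ref{p:high} applies.
By Lemma~\ref{l:merge}, each iteration preserves $\norm{X_a}_P\le1$ and increases $\norm Y_p$ by at most $C^Db^{-1/2}$.
By H\"older's inequality, $\norm Y_p\le1$ throughout.

In Step 3 there are at most $N=\max\{P,\min\{n,P2^{b_*^3}\}\}$ variables.
Split each test into $B\le b_*^3$ products of at most $t=\lceil P/b_*^3\rceil$ pencils, and multiply these out.
Then $(eN/t)^t=e^{O(P)}$ and $B^{Bt}=b_*^{O(P)}$.

The potential has expectation at most $2$.
Suppose its conditional expectation is at most $3$ now.
Then it is at most $6$ for either value of the next sign, so each conditioned pencil has $\norm{X_a}_P^P\le6D\eta^{-p}$.
Since $2t\le P$, H\"older's inequality gives $\prod_u\norm{F_u}_{L^2}\le6D\eta^{-p}$.
Proposition~\ref{p:compute} therefore evaluates both conditional expectations within $\eta^p/(2N)$ in the stated time.
Choosing the smaller estimate each time loses at most $\eta^p$ in total, which maintains the bound $3$.
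The final signs satisfy $f_0\le\E f_0+2\eta^p$.

Undoing the rescalings, and summing geometric series in $b$, we obtain for the original $Y$
\[
\norm{Y(x)}_p\le e^{2Db_*^{-1/4}}\big(\norm Y_p+2C^Db_*^{-1/2}+2\eta\big)\le\norm Y_p+\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
With $\mu=\max_{i\ge0}\norm{A_i}_F$, we have $\mu/\sqrt d\le\norm X_p\le(n+1)\mu$.
So one of $O(\log(nd))$ known powers of two satisfies $\norm X_p\le L\le2\norm X_p$.
For each candidate $L$, run Theorem~\ref{t:full} for its allotted time on $X/L$, with $D=1$ and error $\eps/2$.
Return the best output.
\end{proof}

\subsection{Extrapolation Analysis}

We prove Lemma~\ref{l:merge}.
In this subsection we enlarge $\Lambda$ to $\max\{1,\max_a\norm{X_a\circ w}_P\}$, and we write $w=w(y)$ for uniform $y$.
Given $w$, let $\xi$ have independent sign coordinates with means $\rho w_i$, where $\rho\in[0,1]$.

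{\bf Stability Near the Uniform Distribution}:
We claim that
\begin{equation}\label{e:stable}
\norm{Y(\xi)}_p\le\norm Y_p+(C\Lambda)^D\sqrt\rho.
\end{equation}
Obtain $x$ from $\xi$ by flipping each coordinate with $\xi_i=w_i$ independently with probability $\pi=\rho/(1+\rho)$.
Then $x$ is uniform.
Let $\E'$ be the expectation over the flips.
By Jensen's inequality, $\norm{\E'Y(x)}_p\le\norm Y_p$.
Moreover,
\[
\E'Y(x)-Y(\xi)=\sum_{a=1}^D\E'[U_aV_a]\,X_{a+1}(\xi)\cdots X_D(\xi),
\]
where $U_a=X_1(x)\cdots X_{a-1}(x)$ and $V_a=X_a(x)-X_a(\xi)$.

Under $\E'$, the differences $x_i-\xi_i$ are independent, with means $-\pi(w_i+\xi_i)$ and variances at most $4\rho$.
Let $A$ be the linear part of $X_a$, which satisfies $\norm{\sum_iA_i^*A_i}\le1$. Then
\[
\norm{\E'V_a^*V_a}^{1/2}\le\rho\norm{A(w+\xi)}+2\sqrt\rho.
\]
Lemma~\ref{l:noisy} gives $\norm{X_a(\xi)}_{L^P}\le5\Lambda$, so the right side has $L^P$ norm at most $C\Lambda\sqrt\rho$.
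Now use the operator Cauchy--Schwarz inequality
$\norm{\E'U_aV_a}\le(\E'\norm{U_a}^2)^{1/2}\norm{\E'V_a^*V_a}^{1/2}$
and then H\"older's inequality.
Each of the $D$ terms has $L^p$ norm at most $(C\Lambda)^D\sqrt\rho$.
Since $d^{1/p}\le e$, this proves~\eqref{e:stable}.

{\bf Extrapolation}:
Consider the polynomial
\[
g(\rho)=\E f_0(\xi)=\sum_k\rho^k\,\E_yf_0^{=k}(w(y)).
\]
By hypothesis, on $[0,1]$ it is within $(\Lambda/b)^P$ of a polynomial of degree at most $P/\sqrt b$.
Bound that polynomial on $[0,1/b]$ by~\eqref{e:stable}, and extrapolate it to $\rho=1$ by Fact~\ref{f:interp}(1):
\[
g(1)\le(4b)^{P/\sqrt b}\Big[\big(\norm Y_p+(C\Lambda)^Db^{-1/2}\big)^p+2(\Lambda/b)^P\Big].
\]
Taking $p$-th roots and enlarging $C$,
\begin{equation}\label{e:extrap}
\norm{Y\circ w}_p\le(4b)^{D/\sqrt b}\big(\norm Y_p+(C\Lambda)^Db^{-1/2}\big).
\end{equation}
The same argument applies to each $f_a$, with $(1,P)$ in place of $(D,p)$.
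It gives
\[
\Lambda\le(4b)^{1/\sqrt b}(1+C\Lambda b^{-1/2}).
\]
For $b\ge b_0$, both $\Lambda$ and $(4b)^{1/\sqrt b}$ are therefore at most $1+b^{-1/4}$.
Substituting into~\eqref{e:extrap} proves Lemma~\ref{l:merge}.\qed

\section{Suppressing the High Fourier Levels}\label{s:high}

We prove Proposition~\ref{p:high} in this section.
Its hypotheses imply $b\le P$.

\subsection{Certificates and Outline}

Write each test as $f=\Tr F_1\cdots F_b$, where the \emph{block} $F_u$ is a product of $\ell_u$ consecutive pencils and $\ell_u\le\ell:=\lceil P/b\rceil\le2P/b$. Set
\[
r_0=\Big\lceil\frac P{4b^{5/2}}\Big\rceil,\qquad
\tau=\frac1{2b^2},\qquad
\Theta=\Big\{\frac{1+j/P}{4b}:j=0,\ldots,P\Big\}.
\]

For $\theta\in\Theta$, give the variables independent colors $c_i\in\{0,\ldots,b\}$, where each nonzero color has probability $\theta$.
Let $I_u$ be the set of variables of color $u$, let $I_{<u}=I_0\cup\cdots\cup I_{u-1}$, and let $z$ be uniform in $\{\pm1\}^n$.
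Define $G_{u,k}$ and $g_{u,k}$, which depend on $(c,z)$, by
\[
G_{u,k}(x)=\sum_{\substack{S\subseteq I_u\\|S|=k}}\ \sum_{S'\subseteq I_{<u}}\widehat F_u(S\cup S')\,x^Sz^{S'}
\quad\text{and}\quad
G_{u,k}(w(y))=\sum_{T\subseteq[m]}g_{u,k}(T)\,y^T.
\]
For $t\in[-1,1]$, multilinearity gives
\begin{equation}\label{e:noise}
\sum_kt^kG_{u,k}(x)=\E_\xi F_u(\xi),
\end{equation}
where the $\xi_i$ are independent signs with mean $z_i$ on $I_{<u}$, mean $tx_i$ on $I_u$, and mean zero elsewhere.

Let $R\subseteq[m]$ contain each bucket independently with probability $\tau$.
The \emph{certificates} are the following nonnegative functions of $(h,s)$:
\begin{align}
&\E_{c,z}\sum_{|T|=k-2r}\norm{g_{u,k}(T)}_F^2,\label{e:single}\\
&\E_{c,z,R}\sum_{T_1,T_2\subseteq[m]\setminus R}\Big\|\sum_{T\subseteq R,\,|T|=r}g_{u,k}(T\cup T_1)\otimes g_{v,k'}(T\cup T_2)\Big\|_F^2.\label{e:pair}
\end{align}
There is one for each test, each $\theta\in\Theta$, each block $u$ or pair of blocks $u<v$, and all $k,k'\le\ell$ and $r_0\le r\le\ell$.
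So there are $\poly(P)$ certificates.
Proposition~\ref{p:high} follows at once from the next two lemmas.

\begin{lemma}[Soundness]\label{l:sound}
If every certificate is at most $e^{-6P}$, then $w$ satisfies the conclusion of Proposition~\ref{p:high}.
\end{lemma}

\begin{lemma}[Search]\label{l:search}
A merge for which every certificate is at most $e^{-6P}$ can be found deterministically in time $e^{O(P)}$.
\end{lemma}

\subsection{Soundness of the Certificates}

We prove Lemma~\ref{l:sound} for a fixed test $f$.

\subsubsection{Decoupling the Variables}

Expand $f$ as a sum over tuples $(S_1,\ldots,S_b)$ of the terms $\Tr\prod_u\widehat F_u(S_u)x^{S_u}$.
Call a variable that occurs in the tuple \emph{odd} or \emph{even} according to the number of sets containing it, and let $u(i)$ be the first block containing $i$.
The Fourier level of the term is the number of odd variables.
Its \emph{profile} is $\mathbf k=(k_1,\ldots,k_b)$, where $k_u$ counts the odd variables with $u(i)=u$. Write $|\mathbf k|=\sum_uk_u$.

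Now expand $\E_{c,z}\Tr\prod_uG_{u,k_u}(x)$ in the same way.
A variable $i$ that occurs must have $c_i\le u(i)$.
After averaging over $z_i$, an even variable survives exactly when $c_i<u(i)$.
An odd variable survives exactly when $c_i=u(i)$, and it then contributes $x_i$.
Hence
\[
\E_{c,z}\Tr\prod_uG_{u,k_u}(x)=\theta^{|\mathbf k|}H_{\mathbf k}(\theta,x),
\]
where $H_{\mathbf k}$ is the sum of the terms of $f$ with profile $\mathbf k$, each multiplied by $\prod_{i\text{ even}}(1-(b+1-u(i))\theta)$.
This is a polynomial of degree at most $P$ in $\theta$, and $f^{=k}(x)=\sum_{|\mathbf k|=k}H_{\mathbf k}(0,x)$.

There are at most $(b+1)^P$ profiles.
Interpolating from $\Theta$ to $\theta=0$ by Fact~\ref{f:interp}(2) gives
\begin{equation}\label{e:step1}
\sum_{k\ge P/\sqrt b}\big|\E_yf^{=k}(w(y))\big|
\le b^{CP}\max_{\theta\in\Theta,\ |\mathbf k|\ge P/\sqrt b}\Big|\E\Tr\prod_uG_{u,k_u}(w(y))\Big|.
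\end{equation}
Fix $\theta$ and $\mathbf k$ attaining the maximum, and write $g_u=g_{u,k_u}$.

\subsubsection{Decoupling the Buckets}

The average over $y$ in~\eqref{e:step1} is the sum of $\Tr\prod_ug_u(T_u)$ over the tuples $(T_1,\ldots,T_b)$ that contain every bucket an even number of times.
If a bucket occurs in blocks $u_1<u_2<\cdots<u_{2j}$, record this by the pairwise disjoint intervals $[u_1,u_2],\ldots,[u_{2j-1},u_{2j}]$.
This is a bijection between even subsets of $[b]$ and \emph{packings}, meaning families of pairwise disjoint intervals $[u,v]$ with $u<v$.
Let $r_{uv}=r_{vu}$ be the number of buckets whose packing contains $[u,v]$.
We treat each of the at most $(b^2+1)^P$ arrays $\mathbf r=(r_{uv})_{u<v}$ separately.

Following Shearer~\cite{She85}, define a random packing $\mathcal J$ by
\[
\Pr[\mathcal J=\mathcal A]=\sum_{\text{packings }\mathcal B\supseteq\mathcal A}(-1)^{|\mathcal B|-|\mathcal A|}\tau^{|\mathcal B|}.
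\]
There are at most $b^2/2$ intervals, so this number is at least $\tau^{|\mathcal A|}(1-\sum_{j\ge1}4^{-j})=\frac23\tau^{|\mathcal A|}$.
By M\"obius inversion these numbers sum to one, and $\Pr[\mathcal J\supseteq\mathcal A]=\tau^{|\mathcal A|}$ for every packing $\mathcal A$.

Take an independent copy $\mathcal J_\beta$ for each bucket $\beta$, and let $R_{uv}=R_{vu}=\{\beta:[u,v]\in\mathcal J_\beta\}$.
For fixed $u$, the sets $R_{uv}$ are disjoint.
Let $y^{uv}=y^{vu}$ be independent uniform sign vectors, one for each pair of blocks, and put
\[
G'_u=\sum_{\substack{(T_{uv})_{v\ne u}\\T_{uv}\subseteq R_{uv},\ |T_{uv}|=r_{uv}}}g_u\Big(\bigcup_vT_{uv}\Big)\prod_v(y^{uv})^{T_{uv}}.
\]
In $\E\Tr\prod_uG'_u$, the average over $y^{uv}$ forces $T_{uv}=T_{vu}$.
The average over the packings then gives $\tau^{|\mathbf r|}$ if the intervals of each bucket are disjoint, and zero otherwise.
So the tuples with array $\mathbf r$ contribute exactly $\tau^{-|\mathbf r|}\E\Tr\prod_uG'_u$, where $|\mathbf r|\le P$.
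It now suffices to prove
\begin{equation}\label{e:goal}
\Big|\E\Tr\prod_uG'_u\Big|\le b^{CP}\Lambda^Pe^{-P\sqrt b/16},
\end{equation}
because $b^Ce^{-\sqrt b/16}\le1/b$ for $b\ge b_0$.

\subsubsection{Finding Disjoint Clusters}

Define $r_{uu}$ by $k_u=2r_{uu}+\sum_{v\ne u}r_{uv}$.
We may assume that $k_u\le\ell$ and that $r_{uu}$ is a nonnegative integer, as otherwise $G'_u=0$.
Call $\{u,v\}$, where possibly $u=v$, \emph{heavy} if $r_{uv}\ge r_0$.
Choose a maximal family of disjoint heavy sets, call them \emph{clusters}, and let $M$ be their number.

We have $2\sum_{u\le v}r_{uv}=|\mathbf k|\ge P/\sqrt b$.
The sets that are not heavy contribute at most $(b^2+b)P/(4b^{5/2})\le P/(2\sqrt b)$ to this sum.
Every heavy set meets one of the at most $2M$ blocks in the clusters, so the heavy sets contribute at most $4M\ell\le8MP/b$.
Therefore
\[
M\ge\sqrt b/16.
\]

For a cluster $K=\{u\}$, let $W_K=G'_u$.
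For a cluster $K=\{u,v\}$ with $u<v$, let $W_K=\E_{y^{uv}}[G'_u\otimes G'_v]$.
The vector $y^{uv}$ occurs in no other block, so we may average over it first.
Expand each $W_K$ in matrix units, which costs at most $d^2\norm{W_K}_F$, and apply H\"older's inequality to the at most $b$ factors:
\begin{equation}\label{e:holder}
\Big|\E\Tr\prod_uG'_u\Big|\le d\prod_Kd^2\big(\E\norm{W_K}_F^b\big)^{1/b}\prod_{u\text{ in no cluster}}\norm{G'_u}_{L^b}.
\end{equation}

\subsubsection{Putting Together}

{\bf Blocks Outside the Clusters}:
Take $x=w(y)$ in~\eqref{e:noise}.
Given $y$ alone, the $\xi_i$ are independent with means $\theta t\,w(y)_i$.
By Lemma~\ref{l:noisy} (replacing $y$ by $-y$ if $t<0$) and~\eqref{e:kahane}, every pencil has $\norm{X(\xi)}_{L^{2P}}\le10\Lambda$.
Since $b\ell\le2P$, the left side of~\eqref{e:noise} has $L^b$ norm at most $(10\Lambda)^{\ell_u}$.
Fact~\ref{f:interp}(3) gives $\norm{G_{u,k_u}\circ w}_{L^b}\le(C\Lambda)^{\ell_u}$.

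Next, in the multilinear polynomial $\sum_Tg_u(T)y^T$, substitute $y_\beta=t_vy^{uv}_\beta$ on $R_{uv}$ and $y_\beta=0$ elsewhere.
For $t_v\in[-1,1]$, the result is a conditional expectation of a copy of $G_{u,k_u}\circ w$.
Its coefficient of $\prod_vt_v^{r_{uv}}$ is $G'_u$.
Applying Fact~\ref{f:interp}(3) again,
\[
\norm{G'_u}_{L^b}\le(C\Lambda)^{\ell_u}.
\]

{\bf Clusters}:
Apply Parseval's identity in the remaining sign vectors.
For $K=\{u\}$, we find that $\E\norm{W_K}_F^2$ is the sum~\eqref{e:single} with some terms omitted.
For $K=\{u,v\}$, it is the sum~\eqref{e:pair} with $R=R_{uv}$ and some pairs $(T_1,T_2)$ omitted.
In both cases $\E\norm{W_K}_F^2\le e^{-6P}$.

The function $W_K$ has degree at most $4\ell$ in the following independent variables.
For each $i$, there is the pair $(c_i,z_i)$.
For each $\beta$, there is a variable that records, for each block of $K$, the interval of $\mathcal J_\beta$ having that block as an endpoint (if any) and one uniform sign.
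All atoms have probability at least $b^{-C}$, by the lower bound on $\Pr[\mathcal J=\mathcal A]$ for $|\mathcal A|\le2$.
Fact~\ref{f:hyper} and $d\le e^P$ give
\[
d^2\big(\E\norm{W_K}_F^b\big)^{1/b}\le b^{C\ell}e^{-P}.
\]

Substituting both bounds into~\eqref{e:holder} gives $b^{CP}\Lambda^Pe^{-MP}$.
This proves~\eqref{e:goal} and Lemma~\ref{l:sound}.\qed

\subsection{Finding a Good Merge}

We prove Lemma~\ref{l:search} by the method of conditional expectations.

\subsubsection{Random Merges}

Let $(h,s)$ be uniformly random.
In~\eqref{e:pair}, expand both factors into monomials indexed by $S\subseteq I_u$ and $S'\subseteq I_v$.
Since $I_u$ and $I_v$ are disjoint, different pairs $(S,S')$ carry orthogonal characters of $s$.
So the average over $s$ is the expected sum of $\norm{\widehat G_{u,k}(S)}_F^2\norm{\widehat G_{v,k'}(S')}_F^2$ over the pairs that occur.

A pair occurs only if $|h(S\cup S')|\le|S\cup S'|-r_0$.
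Placing the at most $2\ell\le P$ elements one at a time shows that this has probability at most $2^P(P/m)^{r_0}$.
The expected sum over all pairs is at most $(\E\norm{F_u}_F^4\,\E\norm{F_v}_F^4)^{1/2}\le d^2$, by Bessel's inequality, Cauchy--Schwarz and $4\ell\le P$.

The same argument applies to~\eqref{e:single}, where a set $S$ occurs only if $|h(S)|\le|S|-r_0$.
Thus every certificate has expectation at most
\[
d^22^P2^{-b^3r_0}\le d^22^P2^{-P\sqrt b/4}.
\]

To control the numerical error, we also track $\Omega_X=\E_y\Tr|X(w(y))|^{2\ell}$ for each given pencil $X$.
Its expectation is at most $d$.
Define
\[
\Phi(h,s)=3^{8P}\cdot(\text{sum of the certificates})+(\text{average of }\Omega_X/d).
\]
Then $\E\Phi\le2$ for $b\ge b_0$, and it suffices to find $(h,s)$ with $\Phi\le3$.

\subsubsection{Writing the Potential as Moments}

Call a function of $(h,s)$ \emph{elementary} if it has the form
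\begin{equation}\label{e:elementary}
\E\Big[\Tr\big(F(\xi^1)^*F(\xi^3)\big)\,\Tr\big(F'(\xi^2)^*F'(\xi^4)\big)\Big],
\qquad\xi^a_i=e^a_i\,s_i\,y^a_{h(i)}+\zeta^a_i.
\end{equation}
Here $F$ and $F'$ are products of at most $\ell$ given pencils or their adjoints.
The pairs $(e_i,\zeta_i)\in\{0,1\}^4\times\{0,\pm1\}^4$ are i.i.d.\ with $\E\zeta_i=0$.
Independently, the vectors $y_\beta\in\{\pm1\}^4$ are i.i.d., with a law invariant under negation.

We claim that $\Phi$ is an explicit linear combination of $\poly(P)$ elementary functions, with total weight $e^{O(P)}$.
Consider~\eqref{e:pair}.
Given $R$, let $y^1$ and $y^2$ be uniform sign vectors whose coordinates have correlation $t$ on $R$ and are independent off $R$.
Averaging $G_{u,k}(w(y^1))\otimes G_{v,k'}(w(y^2))$ over the coordinates in $R$ gives
\[
V(t)=\sum_{T_1,T_2\subseteq[m]\setminus R}(y^1)^{T_1}(y^2)^{T_2}\sum_{T\subseteq R}t^{|T|}g_{u,k}(T\cup T_1)\otimes g_{v,k'}(T\cup T_2).
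\]
So~\eqref{e:pair} is the coefficient of $(tt')^r$ in $\E\langle V(t),V(t')\rangle$.
Represent $V(t')$ by vectors $(y^3,y^4)$ that equal $(y^1,y^2)$ off $R$ and are drawn afresh on $R$.
Then use~\eqref{e:noise}, with four more parameters, for the four copies of $G$.

This exhibits~\eqref{e:pair} as a coefficient of a polynomial in six parameters, of degree at most $\ell$ in each, whose values on $[0,1]^6$ are elementary.
Fact~\ref{f:interp}(2) extracts the coefficient.
For~\eqref{e:single}, take $F'=I$, let $y^1$ and $y^3$ have correlation $t$, and extract the coefficient of $t^{k-2r}$ in the same way.
Finally, $d\,\Omega_X$ is itself elementary.
This proves the claim.

\subsubsection{Computing Conditional Expectations}

We fill the buckets in order.
For $\beta=1,\ldots,m$, and for each variable $i$ that is still unassigned, we decide whether $h(i)=\beta$, and if so we choose $s_i$.
There are at most $nm$ decisions, and each possible outcome of a decision has conditional probability at least $1/(2m)$.
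It suffices to evaluate the conditional expectation of $\Phi$ for each outcome within $1/(2nm)$.
By induction, the current conditional expectation is at most $3$, so the one being evaluated is at most $6m$.

{\bf Reduction to Independent Variables}:
Fix an elementary function, and let $\beta$ be the current bucket.
Condition on $y_\beta$ and on the empirical distribution of $y_{\beta+1},\ldots,y_m$.
There are $\poly(m)$ cases, with explicit probabilities.
In each case, the vectors $v_i=s_iy_{h(i)}\in\{\pm1\}^4$ of the unassigned variables are independent, with explicit symmetric laws.
The integrand of~\eqref{e:elementary} is then the trace of a product of at most $4\ell$ matrices of dimension $d^2$.
Each of them has degree at most two in the independent variables
\[
(e_i,\zeta_i)\ \ (i\in[n]),\qquad y_{\beta'}\ \ (\beta'<\beta),\qquad v_i\ \ (i\text{ unassigned}).
\]

To avoid small atoms, replace the law $\mu$ of each of these variables by $(1-\alpha)\mu+\alpha\cdot\text{uniform}$.
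The expectation is a polynomial of degree at most $8\ell$ in $\alpha$.
By Fact~\ref{f:interp}(2), it suffices to compute it for $\alpha\in[1/2,1]$, where all atoms have probability at least a universal constant.

{\bf Norm Bound}:
Fix $a\in[4]$. Let $\bar w_i=s_iy^a_{h(i)}$ for assigned $i$, and let $\bar w_i=0$ otherwise.
Under the modified laws and given $y_1,\ldots,y_\beta$, the $\xi^a_i$ are independent with means $\E[e_1^a]\,\bar w_i$.
By Jensen's inequality, $\norm{X(\bar w)}_{L^{2\ell}}^{2\ell}$ is at most twice the conditional expectation of $\Omega_X$, where the factor two pays for fixing $y^a_\beta$.
This is $e^{O(P)}$, since the conditional expectation of $\Phi$ is at most $6m$.
Lemma~\ref{l:noisy} now gives $\norm{X(\xi^a)}_{L^{2\ell}}^{\ell}\le e^{O(P)}$.

{\bf Running Time}:
Group the factors into $B=\lceil4\ell/t_0\rceil$ consecutive products of at most $t_0=\lceil P/2^b\rceil\le\ell$ factors, and multiply these out.
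By H\"older's inequality, the product of their $L^2$ norms is $e^{O(P)}$.

Apply Proposition~\ref{p:compute} with $t=2t_0$ and $n\le N\le3n$.
We have $B\le2^b$ and $Bt\le10\ell$, so $B^{Bt}\le2^{20P}$.
Also $(eN/t)^t=e^{O(P)}$: if $P\ge2^b$ this follows from $n\le P2^{2^b}$, and otherwise from $t=2$ and $n\le e^P$.
The required accuracy is $e^{-O(P)}$, so each evaluation takes time $e^{O(P)}$.
This proves Lemma~\ref{l:search}.\qed

\section{Computation of Matrix Moments}\label{s:computation}

We prove Proposition~\ref{p:compute} in this section, by first giving an algorithm for tensor networks and then writing the moment as a sum of networks.

\subsection{Contracting Tensor Networks}

Let $([B],E)$ be a simple graph in which each edge $e$ has a finite index set.
At each vertex $u$ there is a table $T_u$ of $d\times d$ matrices, indexed by the indices $\alpha_e$ of the edges at $u$.
The \emph{value} of this network is $\sum_\alpha\Tr T_1(\alpha)\cdots T_B(\alpha)$.
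A \emph{flattening} of $T_u$ is a block matrix with blocks $T_u(\alpha)$, where some of the edges at $u$ index the block rows and the others index the block columns.
Let $\kappa_u$ be the largest operator norm of a flattening of $T_u$.

\begin{lemma}[Deterministic Contraction]\label{l:network}
The value can be computed deterministically with additive error $\delta\prod_u\kappa_u$, in time polynomial in the size of the tables, $2^{B+|E|}$ and $1/\delta$.
\end{lemma}

\begin{proof}
Call an edge \emph{open at time $u$} if exactly one of its endpoints is in $[u]$.
Let $\mathcal H_u$ be the space of matrix valued functions of the open indices, with $\norm\psi^2=\sum_\alpha\norm{\psi(\alpha)}_F^2$.
Let $E_u$ be the set of edges from earlier vertices to $u$.
Define $\mathcal L_u:\mathcal H_{u-1}\to\mathcal H_u$ by multiplying by $T_u$ on the right and summing over the indices of $E_u$.
Then $\norm{\mathcal L_u}\le\kappa_u$, and the value is $\Tr\mathcal L_B\cdots\mathcal L_1I$.

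{\bf Atoms}:
An \emph{atom} of $\mathcal H_u$ is a product $M_1\cdots M_u$, where $M_v$ is a table indexed by the open edges at $v$.
Each open index occurs in only one factor.
So the inner product of two atoms is $\Tr K_u$, where $K_0=I$ and $K_v=\sum_\alpha M_v(\alpha)^*K_{v-1}M'_v(\alpha)$, and it can be computed in polynomial time.

{\bf Sketching}:
For each $e\in E_u$, independently draw a four-wise independent sign vector $z_e$ on the index set of $e$, from a sample space of polynomial size.
Given an atom $\psi\in\mathcal H_{u-1}$, contract the index of each $e\in E_u$ with $z_e$, separately in $\psi$ and in $T_u$.
The product $\psi(z)T_u(z)$ is an atom with mean $\mathcal L_u\psi$.

Let $\iota$ be the vectorized identity matrix. Computing fourth moments gives
\[
\E(z_e\otimes z_e)(z_e\otimes z_e)^\top\preceq\iota\iota^\top+2I.
\]
Take the tensor product of these inequalities over $E_u$ and expand the right side.
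Choosing $\iota\iota^\top$ on $E'\subseteq E_u$ contracts $\psi$ with $T_u$ along $E'$ and leaves all other indices free.
This is multiplication by a flattening of $T_u$. Hence
\[
\E\norm{\psi(z)T_u(z)}^2\le3^{|E_u|}\kappa_u^2\norm\psi^2.
\]

{\bf Sparsifying}:
Suppose we have an explicit distribution on atoms with mean $\phi$ and second moment at most $V$.
For $J$ independent samples $\psi_1,\ldots,\psi_J$, the quantity
\[
J\Big\|\frac1J\sum_j\psi_j-\phi\Big\|^2+\frac1J\sum_j\norm{\psi_j}^2
\]
has expectation at most $2V$.
Its conditional expectations are computed exactly from inner products of atoms.
So we can deterministically choose $J$ atoms for which it is at most $2V$.

{\bf The Algorithm}:
Start with $J$ copies of $I$.
For $u=1,\ldots,B$, sketch each atom in all possible ways, and sparsify back to $J$ atoms.
At time $u$, the atoms have average squared norm at most $V_u=d\,2^u\prod_{v\le u}3^{|E_v|}\kappa_v^2$, and sparsifying moves their mean by at most $\sqrt{V_u/J}$.
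The error in the final trace is therefore at most
\[
\sqrt d\,\sum_u\sqrt{V_u/J}\prod_{v>u}\kappa_v\le Bd\sqrt{2^B3^{|E|}/J}\,\prod_u\kappa_u.
\]
Take $J=\lceil B^2d^22^B3^{|E|}/\delta^2\rceil$.
All table entries are signed sums of input entries, so the arithmetic is exact and has polynomial bit length.
\end{proof}

\subsection{From Moments to Networks}

\begin{proof}[Proof of Proposition~\ref{p:compute}]
For each $i$, choose a rational orthogonal basis $(\varphi_{i,j})_j$ of the centered functions of $\omega_i$, with $L^2$ norms in $[1,2]$.
These functions are bounded by $2\sqrt q$.
The dual functions $\tilde\varphi_{i,j}=\varphi_{i,j}/\E\varphi_{i,j}^2$ are orthogonal and have norm at most one.
Pad both lists with zero functions, so that $j\in[q]$. Then
\[
F_u=\sum_{|S|\le t}\ \sum_{\mathbf j\in[q]^S}\widehat F_u(S,\mathbf j)\prod_{i\in S}\varphi_{i,j_i},
\qquad
\widehat F_u(S,\mathbf j)=\E\Big[F_u\prod_{i\in S}\tilde\varphi_{i,j_i}\Big].
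\]

Expand $\E\Tr\prod_uF_u$, and apply the moment-cumulant formula to each variable $\omega_i$.
This sums over the partitions of the set of factors containing $i$.
Each part contributes the joint cumulant $\mathrm{cum}_i(\mu)$ of its basis functions, which depends only on the multiset $\mu$ of their labels.
Parts of size one contribute zero.
For $|\mu|\le B$ we have $|\mathrm{cum}_i(\mu)|\le\lambda^{|\mu|}$, where $\lambda=2qB^2$.

{\bf The Network}:
Regard each part as an increasing path in the complete graph on $[B]$.
Along each of its edges the path carries a \emph{message} $(i,\mu)$, where $\mu$ is the multiset of labels seen so far.
The index of an edge is the set of messages on it.

A \emph{role} at vertex $u$ consists of a label $j$, an optional predecessor $v<u$ together with a nonempty multiset $\mu$ of fewer than $B$ labels, and an optional successor $v'>u$.
At least one of the two options must be present, and $\mu=\emptyset$ if there is no predecessor.
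A variable $i$ in this role receives $(i,\mu)$ from $v$ and sends $(i,\mu+j)$ to $v'$.
Its weight is $\lambda$ if it has a successor, and $\lambda^{-|\mu|}\mathrm{cum}_i(\mu+j)$ otherwise.
The number $Q$ of roles at $u$ is $B^{O(1)}$, and all weights have modulus at most $\lambda$.

Let $T_u(\alpha)$ be the sum of $\widehat F_u(S,\mathbf j)$ times the product of the weights, over all sets $S$ and all choices of roles on $S$ that receive and send exactly the messages $\alpha$.
The weights along a path multiply to its cumulant.
So the value of the network is $\E\Tr\prod_uF_u$.

{\bf Flattening Norms}:
Fix a flattening of $T_u$, and assign an independent uniform role to every variable.
Keep only the terms that agree with the assignment, and multiply them by $Q^{|S|}$.
The expectation of the resulting matrix is the flattening, so it suffices to bound this matrix for each assignment.

Partition the variables into $I_1$, $I_2$ and $I_0$, according to whether their role uses only row edges, only column edges, or both.
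Write $S_a=S\cap I_a$.
The row index of a term encodes $(S_0,S_1)$, and the column index encodes $(S_0,S_2)$.
The matrix is therefore block diagonal over $S_0$.
Up to three diagonal factors of norm at most $(Q\lambda)^t$ each, the block of $S_0$ is $[\widehat F_u(S_0\cup S_1\cup S_2)]_{S_1,S_2}$, with labels given by the assignment.

Test this block against unit vectors $(a_{S_1})$ and $(a'_{S_2})$.
Write $\tilde\varphi_S=\prod_{i\in S}\tilde\varphi_{i,j_i}$, and put $U=\sum_{S_1}\tilde\varphi_{S_1}a_{S_1}$ and $U'=\sum_{S_2}\tilde\varphi_{S_2}a'_{S_2}$.
The bilinear form equals $\E[\tilde\varphi_{S_0}\langle U,F_uU'\rangle]$.
The three functions $\tilde\varphi_{S_0}$, $U$ and $U'$ are independent and have $L^2$ norm at most one.
By Cauchy--Schwarz, the form has modulus at most $\norm{F_u}_{L^2}$. Hence
\[
\kappa_u\le B^{O(t)}\norm{F_u}_{L^2}.
\]

{\bf Sizes}:
Split the value according to the number of messages on each edge.
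Each vertex sends at most $t$ messages and receives at most $t$, so there are at most $(B^2+1)^{Bt}$ cases.
In each case, delete the edges with no messages, which leaves at most $Bt$ edges.
Each table then has at most $(eN/t)^{2t}B^{O(t)}$ entries, and its flattenings are submatrices of those above.
Applying Lemma~\ref{l:network} to each case, with accuracy $\delta B^{-O(Bt)}$, completes the proof.
\end{proof}

\section{Containment of the Full Spectrum}

\subsection{Proof of Theorem~\ref{t:spectrum}}

We may assume that $nd\ge25$, by exhaustive search otherwise.
Let $p$ be the least even integer that is at least $\log(3nd)$, so that $p\le2\log(nd)$.
Let $D=\lceil C_2/\eps^2\rceil$, $K=\lceil C_3\sqrt D\rceil$ and $U=X/(KL)$, where $C_3$ and then $C_2$ are large constants.
By~\eqref{e:talagrand}, $\norm U_{L^{Dp}}\le1/400$.

{\bf The Test Polynomial}:
The function $\phi_0(u)=\min\{1,\dist(KLu,S)/(\eps L)\}$ is $(K/\eps)$-Lipschitz.
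Jackson's theorem, which is constructive, gives a real polynomial $\phi(u)=\sum_{k\le D}c_ku^k$ with rational coefficients such that $|\phi-\phi_0|\le CK/(\eps D)\le0.01$ on $[-1,1]$.
By Fact~\ref{f:interp}, we have $|c_k|\le C^D$ and
\[
\norm{\phi(U)}\le0.01+\mathbf 1[\spec(X)\not\subseteq S]+2(2\norm U)^D.
\]
Therefore $Y=\phi(U)\oplus0\oplus U$ satisfies
\[
\norm Y_p\le d^{1/p}\big(0.01+(nd)^{-2/p}+0.01+1/400\big)\le e^{-1/2}+0.0225\,e<0.7.
\]

{\bf Factorization}:
By Horner's rule,
\[
\begin{pmatrix}\phi(U)&0\\0&0\end{pmatrix}
=\begin{pmatrix}I&0\\0&0\end{pmatrix}
\begin{pmatrix}U&c_0I\\0&I\end{pmatrix}\cdots\begin{pmatrix}U&c_{D-1}I\\0&I\end{pmatrix}
\begin{pmatrix}c_DI&0\\I&0\end{pmatrix}.
\]
So $Y$ is a product of $D$ pencils of dimension $3d$, each with $\norm\cdot_{Dp}\le C^D$.
Normalize them, and apply Theorem~\ref{t:full} with error $0.1\,C^{-D^2}$.
In time $e^{O(D^3p)}$ we obtain $x$ with $\norm{Y(x)}\le0.8$.
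Every eigenvalue $u$ of $U(x)$ then lies in $[-1,1]$ and has $\phi_0(u)\le0.81<1$.
This means that $\dist(KLu,S)<\eps L$.\qed

\begin{proof}[Proof of Corollary~\ref{c:norm}]
Pass to the Hermitian dilation.
By~\eqref{e:talagrand}, the hypotheses of Theorem~\ref{t:spectrum} hold with $S=[-L,L]$ whenever $L\ge\E\norm X+C\sigma_*\sqrt{\log(nd)}$.
This threshold is within a factor $\poly(n,d)$ of $\max_{i\ge0}\norm{A_i}_F$.
Run the algorithm with error $\eps/3$ for all $L$ in a geometric grid of ratio $1+\eps/3$ covering this range, and return the best output.
\end{proof}

\subsection{Applications}\label{s:applications}

\subsubsection{Signings with Spectral Gaps}

Let the $A_i$ be Hermitian, and put $R=\max_{i\ge1}\norm{A_i}$ and $t=\log(nd)$.
Combining~\cite[Theorem 2.1]{BBvH23} and~\cite[Theorem 2.6]{BvH24} gives, with probability at least $1-(nd)^{-2}$,
\[
\spec(X)\subseteq\spec(\Xf)+C\big(\sqrt{\sigma\nu}\,t^{3/4}+\sigma^{2/3}R^{1/3}t^{2/3}+Rt\big)[-1,1].
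\]
Given any finite union of intervals $S$ containing the right side, Theorem~\ref{t:spectrum} finds signs whose spectrum is within $\eps L$ of $S$.
These signs respect the interior gaps of $\spec(\Xf)$ as well as its outer edges.
In~\cite{WLZ26}, the full spectrum is controlled (in both directions) for real coefficients, and only norms are controlled for signs.

\subsubsection{Johnson--Lindenstrauss Embeddings of Subspaces}

The following extends the deterministic Johnson--Lindenstrauss lemma of~\cite{EIO02} from vectors to subspaces, with the same target dimension as a random matrix.
Applying that lemma to nets of the subspaces would take time exponential in their dimension.

\begin{corollary}[Deterministic Subspace Embeddings]
Let $N$ subspaces of $\R^n$ of dimension at most $k$ be given, and let $C(k+\log(Nn))/\eps^2\le m\le n$.
In deterministic time $(Nn)^{O(\log(2/\eps))}$ one can find $Z\in\{\pm1\}^{m\times n}$ such that $\norm{Zv}^2=(1\pm\eps)\,m\norm v^2$ for every $v$ in every one of the subspaces.
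\end{corollary}

\begin{proof}
Let $\Pi_j$ be the orthogonal projections onto the subspaces.
Let $Y=\bigoplus_jY_j$, where
\[
Y_j=\frac1m\Pi_jZ^\top Z\Pi_j-\Pi_j
=\begin{pmatrix}\frac am\Pi_jZ^\top&-\Pi_j\end{pmatrix}\begin{pmatrix}\frac1aZ\Pi_j\\\Pi_j\end{pmatrix},
\qquad a=\lceil\sqrt m\,\rceil.
\]
After padding with zeros, $Y$ is a product of two square pencils in the entries of $Z$.
For uniform $Z$, the standard subgaussian bound~\cite[Theorem 4.6.1]{Ver18} gives $\norm{Y_j}_{L^p}\le C\sqrt{(k+p)/m}$ whenever $k+p\le m$.
So for a suitable $p=\Theta(\log(Nn))$ we have $\norm Y_p\le\eps/2$, and both pencils have $\norm\cdot_{2p}=O(1)$.
Normalize them, and apply Theorem~\ref{t:full} with $D=2$ and error $\eps/C$.
\end{proof}

\begin{thebibliography}{CGTvH24}

\bibitem[AMS99]{AMS99} N.~Alon, Y.~Matias and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.} 58, 1999.

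\bibitem[AYZ95]{AYZ95} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{J. ACM} 42, 1995.

\bibitem[BBvH23]{BBvH23} A.~S.~Bandeira, M.~T.~Boedihardjo and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.

\bibitem[BvH24]{BvH24} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 2024.

\bibitem[CGTvH24]{CGTvH24} C.-F.~Chen, J.~Garza-Vargas, J.~A.~Tropp and R.~van Handel. A new approach to strong convergence. arXiv:2405.16026.

\bibitem[DGGR02]{DGGR02} A.~Dobra, M.~Garofalakis, J.~Gehrke and R.~Rastogi. Processing complex aggregate queries over data streams. \emph{SIGMOD}, 2002.

\bibitem[dlPG99]{dlPG99} V.~H.~de la Pe\~na and E.~Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.

\bibitem[EIO02]{EIO02} L.~Engebretsen, P.~Indyk and R.~O'Donnell. Derandomized dimensionality reduction with applications. \emph{SODA}, 2002.

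\bibitem[EJ26]{EJ26} E.~Ezeunala and H.~Jiang. Kadison--Singer in deterministic polynomial time. arXiv:2609.17266.

\bibitem[GKM15]{GKM15} P.~Gopalan, D.~M.~Kane and R.~Meka. Pseudorandomness via the discrete Fourier transform. \emph{FOCS}, 2015.

\bibitem[JSS26]{JSS26} A.~Jadbabaie, A.~Saberi and S.~Sra. Kadison--Singer partitions and Bilu--Linial graph signings in polynomial time. arXiv:2609.23855.

\bibitem[Kat26]{Kat26} T.~Kathuria. A walk from free probability to matrix discrepancy I, II. arXiv:2609.18914 and arXiv:2609.18913.

\bibitem[KMN11]{KMN11} D.~M.~Kane, R.~Meka and J.~Nelson. Almost optimal explicit Johnson--Lindenstrauss families. \emph{RANDOM}, 2011.

\bibitem[Mek15]{Mek15} R.~Meka. A polynomial time approximation scheme for computing the supremum of Gaussian processes. \emph{Ann. Appl. Probab.} 25, 2015.

\bibitem[MOP20]{MOP20} S.~Mohanty, R.~O'Donnell and P.~Paredes. Explicit near-Ramanujan graphs of every degree. \emph{STOC}, 2020.

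\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Pis81]{Pis81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--1981.

\bibitem[She85]{She85} J.~B.~Shearer. On a problem of Spencer. \emph{Combinatorica} 5, 1985.

\bibitem[Tal96]{Tal96} M.~Talagrand. A new look at independence. \emph{Ann. Probab.} 24, 1996.

\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[WLZ26]{WLZ26} R.~Wang, L.~C.~Lau and H.~Zhou. Derandomizing matrix concentration inequalities from free probability. arXiv:2601.08111.

\bibitem[WX08]{WX08} A.~Wigderson and D.~Xiao. Derandomizing the Ahlswede--Winter matrix-valued Chernoff bound using pessimistic estimators, and applications. \emph{Theory Comput.} 4, 2008.

\end{thebibliography}

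\end{document}
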